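\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle\xi'\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[The elastic Dirichlet-to-Neumann map]{Approximation of the elastic Dirichlet-to-Neumann map by freezing the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vodev's theorem that, at large complex frequencies, the Dirichlet-to-Neumann map of isotropic elasticity is close to a pseudodifferential operator with an explicit matrix symbol. The parametrix is the solution of the half-space problem with frozen coefficients, so that no eikonal equation and no microlocal partition are needed. The resulting estimate holds for more frequencies and, in dimensions $d\ge3$, has a smaller error.
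\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded connected domain in $\mathbb R^d$, $d\ge2$, whose boundary $\Gamma$ is of class $C^\infty$, and $\nu$ is the inner unit normal. Time-harmonic waves in an isotropic elastic body occupying $\Omega$ are governed by the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
(\Delta_{\lambda,\mu}+\tau^2n)u=0&\mbox{in }\Omega,\\
u=f&\mbox{on }\Gamma.
\end{array}
\right.
\end{equation}
The functions $u$ and $f$ take values in $\mathbb C^d$, the frequency $\tau$ is a large complex number with $\re\tau>0$, and
$$(\Delta_{\lambda,\mu}u)_i=\sum_{j=1}^d\partial_j\sigma_{ij}(u),\qquad
\sigma_{ij}(u)=\lambda(\dv u)\delta_{ij}+\mu(\partial_ju_i+\partial_iu_j).$$
The density $n$ and the Lam\'e parameters $\lambda,\mu$ are real functions in $C^\infty(\overline\Omega)$ with
\begin{equation}\label{eq:1.2}
n>0,\qquad \mu>0,\qquad \lambda+\mu>0\qquad\mbox{on }\overline\Omega.
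\end{equation}
The Dirichlet-to-Neumann map $N(\tau)$ sends $f$ to the traction $Bu$, where $(Bu)_i=\sum_j\sigma_{ij}(u)\nu_j|_\Gamma$. We pass to semiclassical notation by putting
$$h=\frac1{\max\{\re\tau,|\im\tau|\}},\qquad z=h\tau,\qquad\theta=|\im z|,\qquad \mathcal N(z,h)=-ihN(z/h).$$
Thus $1\le|z|\le\sqrt2$ and $\theta\le1$.

In formulas on $T^*\Gamma$, the coefficients stand for their restrictions to $\Gamma$. Let $r_0(x',\xi')$ be the squared length of the covector $\xi'$ in the induced metric. To the S and P waves correspond the quantities $c_s=\mu$, $c_p=\lambda+2\mu$ and, for $\theta>0$, the roots
$$\rho_s=\sqrt{z^2n/c_s-r_0},\qquad \rho_p=\sqrt{z^2n/c_p-r_0},\qquad \im\rho_s>0,\quad\im\rho_p>0.$$
With $w=r_0+\rho_s\rho_p$, define
$$M_2=\begin{pmatrix}
z^2n\rho_s/w&(z^2n/w-2\mu)\sqrt{r_0}\\
(2\mu-z^2n/w)\sqrt{r_0}&z^2n\rho_p/w
\end{pmatrix},\qquad
M_d=\begin{pmatrix}M_2&0\\0&\mu\rho_sI_{d-2}\end{pmatrix}.$$
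The symbol which approximates $\mathcal N(z,h)$ will have the form
\begin{equation}\label{eq:1.3}
m_d=\sum_{\ell=1}^L\kappa_\ell J_\ell M_dJ_\ell^{-1}\qquad\mbox{on }T^*\Gamma\setminus0.
\end{equation}
Here the functions $0\le\kappa_\ell\le1$ form a smooth partition of unity on $T^*\Gamma\setminus0$, and the $J_\ell\in C^\infty(T^*\Gamma\setminus0)$ are orthogonal matrices, homogeneous of degree zero in $\xi'$. We write $H_h^k$ for the Sobolev space with its semiclassical norm. The constants implied by $\lesssim$ and $O(\cdot)$ never depend on $h$, $z$ or $f$.

\begin{Theorem}\label{main}
Let $h>0$ be small enough and let $\theta\ge h^{1/2}$. Then
\begin{equation}\label{eq:1.4}
\|\mathcal N(z,h)f-\Op_h(m_d)f\|_{L^2(\Gamma)}\lesssim h\theta^{-2}\|f\|_{H_h^3(\Gamma)},\qquad f\in H^3(\Gamma;\mathbb C^d),
\end{equation}
for a symbol $m_d\in C^\infty(T^*\Gamma)$ of the form \eqref{eq:1.3} in which $\kappa_\ell$ and $J_\ell$ depend on $\Gamma$ only. If $d=2$, the $J_\ell$ are independent of $\xi'$.
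\end{Theorem}

This contains Theorem 1.1 of Vodev \cite{V2}, where $\theta\ge h^{2/5-\epsilon}$ is assumed and the right-hand side carries the additional factor $1+(d-2)\theta^{-1/2}$. In Remark \ref{rem} we show that $H_h^3$ may even be replaced by $H_h^1$.

As in \cite{V2}, we construct an approximate solution and compare it with $u$ by an a priori estimate. The difference lies in the approximate solution. The one in \cite{V2} has two complex phases, which solve eikonal equations to high order in the distance $x_1$ to $\Gamma$. It requires cut-offs depending on $\rho_s$ and $\rho_p$, and a partition of $T^*\Gamma$ separating the two glancing regions from each other and from the region $r_0\gg1$. We use the half-space solution
$$E(t)=e^{it\rho_s}(I_d-\Pi)+e^{it\rho_p}\Pi,\qquad t=x_1/h,$$
on the whole of $T^*\Gamma$, where $\Pi$ is an explicit projection of rank one. This function is concentrated in a layer of width $h/\theta$, and a tangential derivative costs $\theta^{-1}$. Freezing the coefficients therefore makes an error of size $h/\theta$, which is all that \eqref{eq:1.4} requires. The only denominator in $\Pi$ is $w$, and $w$ stays away from zero. This removes the factor $\theta^{-1/2}$, which in \cite{V2} comes from inverting a matrix with determinant $w\rho_s^{d-2}$.

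The closest precedent for this approach is Vodev's later paper \cite{V3} on the scalar equation with coefficients of low regularity, where the eikonal equation is solved only modulo $O(x_1)$. The splitting of a half-space solution into S and P waves is classical. Chaillat, Darbas and Le Lou\"er \cite{CDL} combined the half-space problem with a tangent plane approximation to obtain approximate Dirichlet-to-Neumann maps for numerical use. For parametrices and symbols away from the glancing regions, see \cite{H}, \cite{SUV}, \cite{Z}. Our bounds for $\rho_s$ and $\rho_p$ are variants of those in \cite{V1}. The identity in \eqref{eq:2.2} and the a priori estimate of Section 4 appear in \cite{V2}. We prove all of these facts, the last one by the multiplier method of Rellich \cite{R}. Apart from the standard theory of the elliptic Dirichlet problem, the only result we quote is the Calder\'on--Vaillancourt theorem.

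\section{Preliminaries}

For $\zeta,g\in\mathbb C^d$ we put $\langle\zeta,g\rangle=\sum_j\zeta_jg_j$, without conjugation, and $\zeta^2=\langle\zeta,\zeta\rangle$. Let $\cP=-h^2\Delta_{\lambda,\mu}-z^2n$. Replacing $-ih\nabla$ by $\zeta$ in the leading part of $\cP$ and in $-ihB$, we obtain the matrices
\begin{align*}
P(x,\zeta)g&=(\mu\zeta^2-z^2n)g+(\lambda+\mu)\langle\zeta,g\rangle\zeta,\\
b(\zeta)g&=\lambda\langle\zeta,g\rangle\nu+\mu\langle\nu,g\rangle\zeta+\mu\langle\nu,\zeta\rangle g.
\end{align*}
Given $(x',\xi')\in T^*\Gamma$, let $\beta\in\mathbb R^d$ be the tangent vector dual to $\xi'$, so that $\langle\beta,\nu\rangle=0$ and $\beta^2=r_0$. Put $k_s=n/c_s$ and $k_p=n/c_p$; by \eqref{eq:1.2}, $k_s>k_p>0$. The wave vectors
$$\zeta_s=\rho_s\nu+\beta,\qquad\zeta_p=\rho_p\nu+\beta$$
satisfy $\zeta_s^2=z^2k_s$, $\zeta_p^2=z^2k_p$ and $\langle\zeta_s,\zeta_p\rangle=w$. In local coordinates we write $\jx=(1+|\xi'|^2)^{1/2}$, which is comparable to $(1+r_0)^{1/2}$.

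\begin{lemma}\label{roots}
Each of the roots $\rho=\rho_s,\rho_p$ is smooth on $T^*\Gamma$ and satisfies
\begin{equation}\label{eq:2.1}
|\rho|\lesssim\jx,\qquad|\rho|\im\rho\gtrsim\theta\jx^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:2.2}
(\rho_s+\rho_p)w=z^2(k_p\rho_s+k_s\rho_p),\qquad|k_p\rho_s+k_s\rho_p|\gtrsim\jx.
\end{equation}
In particular, $w\ne0$.
\end{lemma}

\begin{proof}
Write $\rho^2=z^2k-r_0$, with $k=k_s$ or $k_p$. The first bound in \eqref{eq:2.1} is clear. For every $y\ge0$,
$$|z|\,|\rho^2-y|\ge\left|\im\left(\overline z(\rho^2-y)\right)\right|=\theta(|z|^2k+r_0+y)\gtrsim\theta\jx^2.$$
Hence $\rho^2\notin[0,\infty)$ and $\rho$ is smooth. For $y=(\re\rho)^2$ we have $|\rho^2-y|\le2|\rho|\im\rho$, which gives the second bound.

The identity in \eqref{eq:2.2} follows from $(\rho_s+\rho_p)w=\rho_s(r_0+\rho_p^2)+\rho_p(r_0+\rho_s^2)$. Since $2\re\rho\,\im\rho=k\im z^2$, the numbers $\rho_s$ and $\rho_p$ lie in the same closed quadrant. Therefore
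$$|k_p\rho_s+k_s\rho_p|^2\ge k_p^2|\rho_s|^2+k_s^2|\rho_p|^2\gtrsim1+r_0.$$
In the last step we used $\rho_s^2-\rho_p^2=z^2(k_s-k_p)$ and $r_0\le|\rho_s|^2+O(1)$.
\end{proof}

We can now define the matrices $\Pi$ and $E(t)$, $t\ge0$, on $T^*\Gamma$ by
\begin{equation}\label{eq:2.3}
\Pi g=w^{-1}\langle\zeta_s,g\rangle\zeta_p,\qquad E(t)=e^{it\rho_s}(I_d-\Pi)+e^{it\rho_p}\Pi.
\end{equation}

\begin{lemma}\label{model}
With $D_t=-i\partial_t$, we have $E(0)=I_d$ and $P(x',\nu D_t+\beta)E(t)=0$.
\end{lemma}

\begin{proof}
The first assertion is obvious. For the second we need $P(x',\zeta_s)(I_d-\Pi)=0$ and $P(x',\zeta_p)\Pi=0$. These hold because
$$P(x',\zeta_s)g=(\lambda+\mu)\langle\zeta_s,g\rangle\zeta_s,\qquad\langle\zeta_s,g-\Pi g\rangle=0,$$
and $P(x',\zeta_p)\zeta_p=(c_p\zeta_p^2-z^2n)\zeta_p=0$.
\end{proof}

\section{Symbols and $h$-$\Psi$DOs}

From now on $h^{1/2}\le\theta\le1$. On $\mathbb R^{d-1}$ we use the quantization
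$$\Op_h(a)f(x')=(2\pi h)^{1-d}\iint e^{\frac ih\langle x'-y',\xi'\rangle}a(x',\xi')f(y')\,dy'd\xi'.$$
On $\Gamma$ we fix finitely many charts, with smooth functions $\psi_j,\phi_j$ compactly supported in the $j$-th chart and such that $\sum_j\psi_j\phi_j=1$. Then $\Op_h(a)f$ means $\sum_j\psi_j\Op_h(a)(\phi_jf)$, each term being computed in its chart. Theorem \ref{main} holds for every such choice. The opposite sign of the phase, used in \cite{V2}, amounts to replacing $m_d(x',\xi')$ by $m_d(x',-\xi')$. This preserves the form \eqref{eq:1.3}, as $M_d$ is even in $\xi'$.

We work in one chart, with $x'$ in a compact set, and $\partial^\alpha$ denotes a derivative in $(x',\xi')$. Let $\cS^k$ consist of the scalar or matrix functions $a(x',\xi')$, and $\cL^k$ of the functions $e(t,x',\xi')$, $t\ge0$, such that for all $\alpha$
$$|\partial^\alpha a|\le C_\alpha\theta^{-|\alpha|}\jx^k,\qquad
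|\partial^\alpha e|\le C_\alpha\theta^{-|\alpha|}\jx^ke^{-c\theta\jx t}.$$
The constants $C_\alpha$ and $c>0$ must be independent of $h$ and $z$. By the Leibniz and chain rules, $\cS^j\cS^k\subset\cS^{j+k}$, and a scalar $a\in\cS^k$ with $|a|\gtrsim\jx^k$ has $1/a\in\cS^{-k}$. Similarly, after decreasing $c$ in the last inclusion,
\begin{equation}\label{eq:3.1}
\cS^j\cL^k\subset\cL^{j+k},\qquad\partial_{x'}\cL^k\subset\theta^{-1}\cL^k,\qquad t\cL^k\subset\theta^{-1}\cL^{k-1}.
\end{equation}

The Calder\'on--Vaillancourt theorem \cite{CV} states that
$$\|\Op_1(a)\|_{L^2\to L^2}\le C\max_{|\alpha|\le K}\sup|\partial^\alpha a|,$$
where $C$ and $K$ depend on the dimension only. We use it in the following form.

\begin{prop}\label{cv}
If $a\in\cS^k$ is supported in a fixed compact set of the variable $x'$, then $\|\Op_h(a)\|_{H_h^k\to L^2}\lesssim1$. The bound depends on finitely many of the constants $C_\alpha$.
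\end{prop}

\begin{proof}
Since $\Op_h(a)=\Op_h(a\jx^{-k})\Op_h(\jx^k)$, we may take $k=0$. A dilation shows that $\Op_h(a)$ is unitarily equivalent to $\Op_1(a(h^{1/2}x',h^{1/2}\xi'))$. The derivatives of the latter symbol are bounded by $C_\alpha(h^{1/2}/\theta)^{|\alpha|}\le C_\alpha$.
\end{proof}

\begin{lemma}\label{symbol}
We have $D_t^jE\in\cL^{j+2}$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Let $\rho=\rho_s$ or $\rho_p$, and let $|\alpha|\ge1$. All derivatives of $\rho^2$ are $O(\jx^2)$. By the chain rule, $\partial^\alpha\rho$ is a sum of terms of size $O(|\rho|^{1-2l}\jx^{2l})$ with $1\le l\le|\alpha|$. By \eqref{eq:2.1}, each of them is
$$O\left(|\rho|\left(\frac{\im\rho}{\theta|\rho|}\right)^l\right)=O(\theta^{-l}\im\rho).$$
Hence
\begin{equation}\label{eq:3.2}
|\partial^\alpha\rho|\lesssim\theta^{-|\alpha|}\im\rho,\qquad|\alpha|\ge1.
\end{equation}
A second application of the chain rule gives, for all $\alpha$,
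\begin{equation}\label{eq:3.3}
|\partial^\alpha e^{it\rho}|\lesssim\theta^{-|\alpha|}(1+t\im\rho)^{|\alpha|}e^{-t\im\rho}\lesssim\theta^{-|\alpha|}e^{-t\im\rho/2}.
\end{equation}
By \eqref{eq:2.1} we have $\theta\jx\lesssim\im\rho\le|\rho|\lesssim\jx$. Thus $\rho\in\cS^1$ and $e^{it\rho}\in\cL^0$. Now \eqref{eq:2.2} shows that
$$w^{-1}=z^{-2}(\rho_s+\rho_p)(k_p\rho_s+k_s\rho_p)^{-1}\in\cS^0,$$
so $\Pi\in\cS^2$. The lemma follows from \eqref{eq:2.3}.
\end{proof}

\section{A priori estimates}

In this section $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of $L^2(\Omega)$, and $\|v\|_1^2=\|v\|^2+\|h\nabla v\|^2$.

\begin{Theorem}\label{apriori}
If $h$ is small enough, every $v\in C^\infty(\overline\Omega;\mathbb C^d)$ vanishing on $\Gamma$ satisfies
\begin{equation}\label{eq:4.1}
\theta\|v\|_1\lesssim\|\cP v\|,\qquad\|hBv\|_{L^2(\Gamma)}\lesssim(h\theta)^{-1/2}\|\cP v\|.
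\end{equation}
\end{Theorem}

\begin{proof}
The operator
$$Av=-\sum_j\partial_j(\mu\partial_jv)-\nabla((\lambda+\mu)\dv v)$$
differs from $-\Delta_{\lambda,\mu}$ by first-order terms. Hence $F=(h^2A-z^2n)v$ satisfies $\|F-\cP v\|\lesssim h\|v\|_1$. Put
$$Q(v,g)=\mu\sum_j\langle\partial_jv,\partial_j\overline g\rangle+(\lambda+\mu)\dv v\,\dv\overline g.$$
By \eqref{eq:1.2}, $Q(v,v)\gtrsim|\nabla v|^2$ pointwise. For smooth $g$, Green's formula reads
\begin{equation}\label{eq:4.2}
(Av,g)=\int_\Omega Q(v,g)+\int_\Gamma\langle\mu\partial_\nu v+(\lambda+\mu)(\dv v)\nu,\overline g\rangle.
\end{equation}

We first take $g=v$ and multiply by $\overline z$, as in \cite{BH}. This gives
$$|\im(\overline z(F,v))|=\theta\int_\Omega\left(h^2Q(v,v)+|z|^2n|v|^2\right)\gtrsim\theta\|v\|_1^2.$$
Therefore $\theta\|v\|_1\lesssim\|F\|\lesssim\|\cP v\|+h\|v\|_1$. As $h/\theta\le h^{1/2}$ is small, the last term can be absorbed. We obtain the first estimate in \eqref{eq:4.1}, and also $\|F\|\lesssim\|\cP v\|$.

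Next we take $g=Xv$, where $X$ is a smooth real vector field on $\overline\Omega$ equal to $\nu$ on $\Gamma$. Since $v|_\Gamma=0$, we have $\partial_jv=\nu_j\partial_\nu v$ on $\Gamma$, so the boundary integrand in \eqref{eq:4.2} equals $Q(v,v)$. In $\Omega$ we have $2\re Q(v,Xv)=X(Q(v,v))+O(|\nabla v|^2)$, and the integral of this expression is $-\int_\Gamma Q(v,v)+O(\|\nabla v\|^2)$. Thus
$$\int_\Gamma Q(v,v)=2\re(Av,Xv)+O(\|\nabla v\|^2).$$
Multiplying by $h^3$, we get
$$h\|h\nabla v\|_{L^2(\Gamma)}^2\lesssim|\re(F+z^2nv,hXv)|+h\|v\|_1^2.$$
Now $2\re(nv,hXv)=-h\int_\Omega\dv(nX)|v|^2$ and $|\im z^2|\le2\theta$. Hence $\re(z^2nv,hXv)=O(\theta\|v\|_1^2)$, and
$$h\|h\nabla v\|_{L^2(\Gamma)}^2\lesssim\|F\|\,\|v\|_1+\theta\|v\|_1^2\lesssim\theta^{-1}\|\cP v\|^2.$$
Since $|Bv|\lesssim|\nabla v|$, this proves the second estimate.
\end{proof}

The Dirichlet problem for the strongly elliptic system $\cP$ is Fredholm of index zero, and its solutions with smooth data are smooth up to $\Gamma$. By \eqref{eq:4.1} it is uniquely solvable. For fixed $h$ and $z$, both operators in \eqref{eq:1.4} are continuous from $H^3(\Gamma)$ to $L^2(\Gamma)$, so it is enough to prove \eqref{eq:1.4} for smooth $f$.

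\section{Parametrix construction}

We parametrize a collar of $\Gamma$ by $(x_1,x')\mapsto x'+x_1\nu(x')$, $0\le x_1<\delta$, and keep the Cartesian components of vector functions. Let $x'=(x_2,\dots,x_d)$ be local coordinates on $\Gamma$ and put $\cD_{x_k}=-ih\partial_{x_k}$. Then $-ih\nabla=\sum_k(\nabla x_k)\cD_{x_k}$. The symbol $\zeta(x,\xi)=\sum_k\xi_k\nabla x_k$ of this operator satisfies
\begin{equation}\label{eq:5.1}
\zeta(x,\xi)=\xi_1\nu+\beta\qquad\mbox{at }x_1=0.
\end{equation}
Choose $\chi\in C_0^\infty((-\delta,\delta))$ equal to $1$ near $0$. For smooth $f$ define
$$\widetilde u(x_1,\cdot)=\chi(x_1)\Op_h(E(x_1/h))f,$$
and extend $\widetilde u$ by zero outside the collar. Then $\widetilde u\in C^\infty(\overline\Omega;\mathbb C^d)$, and $\widetilde u=f$ on $\Gamma$ because $E(0)=I_d$.

\begin{lemma}\label{traction}
The symbol
$$m_d=b(\zeta_s)+(\rho_p-\rho_s)b(\nu)\Pi$$
has all the properties listed in Theorem \ref{main}, apart possibly from \eqref{eq:1.4}, and
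\begin{equation}\label{eq:5.2}
\|-ihB\widetilde u-\Op_h(m_d)f\|_{L^2(\Gamma)}\lesssim h\|f\|_{L^2(\Gamma)}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{roots} shows that $m_d$ is smooth. Since $b$ is linear and $D_tE(0)=\rho_sI_d+(\rho_p-\rho_s)\Pi$, we have $m_d=b(\nu)D_tE(0)+b(\beta)$. Using \eqref{eq:5.1} and the fact that $E(0)=I_d$ is constant, we find
$$-ihB\widetilde u=\Op_h(m_d)f-ih\sum_jb(\nabla\psi_j)\phi_jf,$$
which gives \eqref{eq:5.2}.

For $\xi'\ne0$ put $\omega=\beta/\sqrt{r_0}$. On the orthogonal complement of $\nu$ and $\omega$ we have $\Pi=0$ and $m_d=\mu\rho_s$. The plane spanned by $\nu$ and $\omega$ is invariant under $m_d$, and in this basis $m_d$ has the matrix
\begin{equation}\label{eq:5.3}
\begin{pmatrix}c_p\rho_s&\lambda\sqrt{r_0}\\ \mu\sqrt{r_0}&\mu\rho_s\end{pmatrix}
+\frac{\rho_p-\rho_s}{w}
\begin{pmatrix}c_p\rho_p\rho_s&c_p\rho_p\sqrt{r_0}\\ \mu\rho_s\sqrt{r_0}&\mu r_0\end{pmatrix}.
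\end{equation}
The relations $c_p(r_0+\rho_p^2)=\mu(r_0+\rho_s^2)=z^2n$ give
\begin{gather*}
c_p\rho_p(\rho_p-\rho_s)=z^2n-c_pw,\qquad\mu\rho_s(\rho_p-\rho_s)=\mu w-z^2n,\\
\mu r_0(\rho_p-\rho_s)=z^2n\rho_p-\mu\rho_sw.
\end{gather*}
Substituting these into \eqref{eq:5.3}, we obtain $M_2$. Hence $m_d=JM_dJ^{-1}$ for every orthogonal matrix $J$ whose first two columns are $\nu$ and $\omega$.

Near any point $q$ of the compact manifold $\{r_0=1\}$, the Gram--Schmidt process provides a smooth $J$ of this kind. To extend it, write $J=J(q)e^Y$ with $Y$ smooth and skew-symmetric, and multiply $Y$ by a cut-off equal to $1$ near $q$. A finite partition of unity on $\{r_0=1\}$ and extension by homogeneity now give \eqref{eq:1.3}, with $\kappa_\ell$ and $J_\ell$ depending on $\Gamma$ only.

If $d=2$, let $T(x')$ be the rotation of $\nu(x')$ by a right angle. Then $T^*\Gamma\setminus0$ is the disjoint union of the open sets $\{\omega=\pm T\}$. We take their characteristic functions as $\kappa_\pm$, and the matrices with columns $\nu,\pm T$ as $J_\pm$.
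\end{proof}

The remaining ingredient is a bound for the error in the equation, proved in the next section.

\begin{lemma}\label{error}
We have $\|\cP\widetilde u\|_{L^2(\Omega)}\lesssim(h/\theta)^{3/2}\|f\|_{H_h^3(\Gamma)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ solve \eqref{eq:1.1}. The function $v=u-\widetilde u$ vanishes on $\Gamma$, and $\cP v=-\cP\widetilde u$. By Theorem \ref{apriori} and Lemma \ref{error},
$$\|\mathcal N(z,h)f+ihB\widetilde u\|_{L^2(\Gamma)}=\|hBv\|_{L^2(\Gamma)}
\lesssim(h\theta)^{-1/2}(h/\theta)^{3/2}\|f\|_{H_h^3(\Gamma)}.$$
The factor on the right equals $h\theta^{-2}$, so Lemma \ref{traction} completes the proof.
\end{proof}

\section{Proof of Lemma \ref{error}}

It suffices to treat the contribution of one chart, which is $\Op_h(a)(\phi f)$ with
$$a=\chi(x_1)\psi(x')E(x_1/h,x',\xi').$$
Put $p(x,\xi)=P(x,\zeta(x,\xi))$. In the coordinates $(x_1,x')$ we have $\cP=p(x,\cD_x)+hp_1(x,\cD_x)$, where $p_1$ is a first-order differential operator with smooth coefficients, and all coefficients are written on the left. Differentiation under the integral sign gives
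$$\cP\Op_h(a)=\Op_h(R),\qquad R=(p+hp_1)(x,\cD_{x_1},\xi'+\cD_{x'})a.$$
On $E$, the operator $\cD_{x_1}$ acts as $D_t$, where $t=x_1/h$. By Lemma \ref{model} and \eqref{eq:5.1}, $p(0,x',D_t,\xi')E=0$. The Leibniz rule therefore yields
\begin{equation}\label{eq:6.1}
R=\chi\psi\left[p(x_1,x',D_t,\xi')-p(0,x',D_t,\xi')\right]E+R',
\end{equation}
where $R'$ collects the terms which contain $p_1$, a derivative of $\chi\psi$, or an $x'$-derivative of $E$.

Let $G(x)$ denote any smooth matrix function supported in $\operatorname{supp}(\chi\psi)$, with derivatives bounded uniformly in $z$. Since $x_1=ht$, the first term in \eqref{eq:6.1} is a finite sum of expressions
$$G(x)\,ht\,\xi'^\alpha D_t^jE,\qquad j+|\alpha|\le2,$$
while $R'$ is a finite sum of expressions
$$G(x)\,h^l\,\xi'^\alpha\partial_{x'}^\gamma D_t^jE,\qquad j+|\alpha|\le1,\quad 1\le l\le2,\quad|\gamma|\le l.$$
By Lemma \ref{symbol} and \eqref{eq:3.1}, the factor following $G(x)$ lies in $ht\cL^4\subset(h/\theta)\cL^3$ in the first case, and in $(h/\theta)^l\cL^3\subset(h/\theta)\cL^3$ in the second. Consequently, for some $c>0$,
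$$R(x_1,\cdot)\in(h/\theta)e^{-c\theta x_1/h}\cS^3$$
uniformly in $x_1$. Applying Proposition \ref{cv} for each $x_1$ and integrating, we conclude that
$$\|\Op_h(R)(\phi f)\|_{L^2(\Omega)}^2\lesssim\frac{h^2}{\theta^2}\,\|f\|_{H_h^3(\Gamma)}^2\int_0^\infty e^{-2c\theta x_1/h}\,dx_1
\lesssim\frac{h^3}{\theta^3}\,\|f\|_{H_h^3(\Gamma)}^2.$$
This proves the lemma. \qed

\begin{rem}\label{rem}
The estimate \eqref{eq:1.4} also holds with $H_h^1$ in place of $H_h^3$. By the argument just given, it is enough to improve Lemma \ref{symbol} to $D_t^jE\in\cL^j$ for $j\le2$. Write $E=e^{it\rho_s}I_d+\Phi\Pi$, where
$$\Phi=e^{it\rho_p}-e^{it\rho_s}=it(\rho_p-\rho_s)\int_0^1e^{it\rho_y}\,dy,\qquad\rho_y=y\rho_p+(1-y)\rho_s.$$
The proof of Lemma \ref{roots} gives $|\rho_s+\rho_p|\gtrsim\jx$, so
$$\rho_p-\rho_s=z^2(k_p-k_s)(\rho_s+\rho_p)^{-1}\in\cS^{-1}.$$
The functions $\rho_y$ satisfy \eqref{eq:3.2}, and hence \eqref{eq:3.3}. For large $|\xi'|$ we have $\im\rho_y\gtrsim\jx$, so the integral formula shows that $\Phi$ obeys the bounds of $\cL^{-2}$ there. For bounded $|\xi'|$ these bounds follow from $\Phi\in\cL^0$. Thus, for $j\le2$,
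$$D_t^j\Phi=\rho_p^j\Phi+(\rho_p^j-\rho_s^j)e^{it\rho_s}\in\cL^{j-2},$$
and the claim follows since $\Pi\in\cS^2$.
\end{rem}

\end{document}
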